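# Strict Polynomial Kernels for Hitting Set and Set Cover Imply P = NP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lower bounds for kernelization usually rest on hypotheses stronger than P ≠ NP. We prove that Hitting Set and Set Cover, parameterized by the number of elements, have polynomial kernelizations that do not increase the parameter if and only if P = NP. This remains true if the parameter may grow by an additive constant. For Hitting Set, this gives a lower bound that the diminisher framework of Fernau et al. (Computability 2020) left open. That bound also extends to randomized kernelizations with one-sided error and any constant success probability, whose existence is equivalent to NP = RP.

## 1. Introduction

If all sets have at most $d$ elements, the Sunflower Lemma reduces an instance of Hitting Set with budget $k$ to $O(k^d)$ sets [7]. This reduction adds no elements and does not raise the budget. A kernelization that never increases the parameter is called *strict*. Without a bound on the size of the sets, no polynomial kernelization is expected, even when the parameter is the number of elements. The known evidence for this, however, needs more than P ≠ NP. Could a strict polynomial kernelization exist although NP-hard problems are intractable? Would a little growth of the parameter, or randomization, make a difference?

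**Our work:** We parameterize Hitting Set and Set Cover by the number $n$ of elements, or by $n+k$. For both problems we show that a polynomial kernelization that increases the parameter by at most a constant yields a polynomial-time algorithm. The hypothesis P ≠ NP is the weakest possible, since such kernelizations exist trivially if P = NP. Our theorems also give running times for larger growth of the parameter, and for Hitting Set they cover one-sided error. Table 1 lists the consequences. For kernelizations with unrestricted growth of the parameter we prove nothing new.

| Problem | Kernelization | Output parameter | Consequence |
|---|---|---|---|
| both | deterministic | unrestricted | NP ⊆ coNP/poly [4] |
| Hitting Set | deterministic | unrestricted | NP = coNP (from [13]) |
| both | deterministic | $\kappa+O(1)$ | **P = NP** |
| Hitting Set | one-sided error | $\kappa+O(1)$ | **NP = RP** |
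| Hitting Set | deterministic | $\kappa+O(\log\log\kappa)$ | **NP ⊆ QP** |
| Set Cover | deterministic | $\kappa+(\log\kappa)^{O(1)}$ | **NP ⊆ QP** |

*Table 1: Consequences of a polynomial kernelization, where $\kappa$ is the input parameter and QP is deterministic quasi-polynomial time. Bold entries are proved here.*

**Related work:** Dom, Lokshtanov and Saurabh [4] excluded polynomial kernelizations for both problems unless NP ⊆ coNP/poly. Drucker [5] extended non-uniform lower bounds of this kind to randomized compression. A recent preprint [13] proves lower bounds for deterministic compression under NP ≠ coNP. Its bounds for $d$-CNF-SAT, taken over all $d$, carry over to Hitting Set by the usual reduction with two elements per variable. None of these conclusions is known to imply P = NP.

For fixed $d$, Sheng and Xiao [11] recently obtained a kernelization with one-sided error and a near-linear number of elements, at the price of a larger budget.

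**Strict kernels and diminishers:** Chen, Flum and Müller [2] showed that P ≠ NP excludes strict polynomial kernelizations for satisfiability, parameterized by the number of variables, and for a rooted path problem. Their tool is a polynomial-time self-reduction that decreases the parameter. Alternating it with the kernelization solves the problem. Fernau et al. [6] named such a reduction a *diminisher* and found diminishers for many further problems. They left open whether one exists for Hitting Set parameterized by the number of elements.

We give a diminisher for Set Cover. For Hitting Set we do not construct one; we prove the lower bound for which it was sought by a different route. The difficulty is that the two branches on an element have different budgets and cannot be recombined in the evident way. We therefore maintain a list of instances and combine branches of *different* instances whose budgets agree.

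Several ingredients are classical. Keeping a self-reduction tree at polynomial width goes back to work on sparse sets [8, 10]. Sorting instances into polynomially many classes is standard in cross-compositions [1]. Our treatment of errors adapts von Neumann's multiplexing [12]. Cygan et al. [3] used unions of several sets to lower the budget of Set Cover; we use them to remove elements.

Section 2 contains the definitions. Sections 3 and 4 treat Hitting Set and Set Cover respectively, and Section 5 lists open problems.

## 2. Preliminaries

**Set systems:** An *instance* is a triple $I=(U,\mathcal F,k)$, where $U=\{1,\dots,n\}$, $\mathcal F$ is a family of $m$ subsets of $U$, and the *budget* $k$ is a nonnegative integer. We allow $n=0$, $\mathcal F=\emptyset$ and $\emptyset\in\mathcal F$. When a construction changes the universe, we renumber its elements. The encoding length $|I|$ is at least $n+m$, and at most polynomial in $n$, $m$ and the length of $k$.

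**Definition 2.1 (Hitting Set, Set Cover).** Let $I=(U,\mathcal F,k)$ be an instance.

(a) It is a yes-instance of Hitting Set if some $S\subseteq U$ with $|S|\le k$ *hits* $\mathcal F$, that is, intersects every member of $\mathcal F$.

(b) It is a yes-instance of Set Cover if $U$ is the union of at most $k$ members of $\mathcal F$.

Both problems are NP-complete [9]. To *normalize* an instance is to replace $k$ by $\min\{k,n\}$. This changes neither answer, since a hitting set has at most $n$ elements and every cover contains a cover with at most $n$ sets.

**Kernelization:** Throughout, $\kappa$ is one of the two parameterizations $\kappa(I)=n$ and $\kappa(I)=n+k$. All results hold for either choice. Normalizing does not increase $\kappa$, and a normalized instance satisfies $n\le\kappa(I)\le 2n$.

**Definition 2.2 (Slack).** Let $\Delta:\mathbb N\to\mathbb N$ be nondecreasing and computable in time polynomial in its argument. A *polynomial kernelization with slack $\Delta$* is a polynomial-time algorithm $K$ that maps every instance $I$ to an equivalent instance $K(I)$ such that
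$$|K(I)|\le p(\kappa(I))\qquad\text{and}\qquad \kappa(K(I))\le\kappa(I)+\Delta(\kappa(I)),$$
where $p$ is a fixed nondecreasing polynomial. It is *strict* if $\Delta=0$.

**Definition 2.3 (One-sided error).** A polynomial kernelization with slack $\Delta$ and *one-sided error* is a randomized polynomial-time algorithm whose output always satisfies the two bounds of Definition 2.2. It always maps no-instances to no-instances. It maps each yes-instance to a yes-instance with probability at least $\delta$, for some constant $\delta>0$.

**Remark 2.4.** The output need not resemble the input. Its elements, sets and solutions may be unrelated to those of $I$. For $\kappa=n$, its budget is unrestricted as well.

## 3. Lower bound for Hitting Set

We will turn a polynomial kernelization with small slack into an algorithm for Hitting Set. All instances in this section are instances of that problem.

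**Definition 3.1.** The *type* of an instance $(U,\mathcal F,k)$ is the pair $(|U|,k)$. A list of instances is *positive* if it contains a yes-instance.

The algorithm maintains a list that is positive exactly when the input is a yes-instance. One round consists of three steps:

1. Kernelize every instance. This bounds the sizes but may increase the parameters.
2. Branch on a few elements of every instance. This decreases the parameters but lengthens the list.
3. Merge instances of equal type in small groups. This restores the length of the list but increases the sizes.

We begin with branching.

**Lemma 3.2.** *Let $I=(U,\mathcal F,k)$ be an instance and let $q\ge1$. In time $2^q|I|^{O(1)}$ one can compute a list of at most $2^q$ normalized instances that is positive if and only if $I$ is a yes-instance. Each of them has at most $|\mathcal F|$ sets and parameter at most $\max\{\kappa(I)-q,0\}$.*

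*Proof.* Let $Q$ consist of the last $\min\{q,n\}$ elements of $U$. For every $X\subseteq Q$ with $|X|\le k$, the list contains
$$I_X=\bigl(U\setminus Q,\ \mathcal F_X,\ \min\{k-|X|,\,|U\setminus Q|\}\bigr),\qquad \mathcal F_X=\{F\setminus Q: F\in\mathcal F,\ F\cap X=\emptyset\}.$$
For $Y\subseteq U\setminus Q$, the set $X\cup Y$ hits $\mathcal F$ if and only if $Y$ hits $\mathcal F_X$. Hence $I_X$ is a yes-instance if and only if $I$ has a solution $S$ with $S\cap Q=X$. This proves the equivalence.

If $n\ge q$, the universe loses $q$ elements and the budget does not grow, so $\kappa(I_X)\le\kappa(I)-q$. Otherwise $I_X$ has an empty universe and budget $0$, so $\kappa(I_X)=0$. ∎

Merging uses the distributive law, which turns a disjunction of CNF formulas into a CNF formula. Recombining branches by a disjunction is also how satisfiability is treated in [2, 6].

**Definition 3.3.** Let $I_j=(U,\mathcal F_j,k)$, for $j=1,\dots,r$, be instances of the same type. Their *product* is the instance $(U,\mathcal F^*,k)$ with
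$$\mathcal F^*=\{F_1\cup\dots\cup F_r:\ F_1\in\mathcal F_1,\dots,F_r\in\mathcal F_r\}.$$

**Lemma 3.4.** *The product of $I_1,\dots,I_r$ is a yes-instance if and only if some $I_j$ is a yes-instance.*

*Proof.* Let $S\subseteq U$. Suppose that $S$ hits $\mathcal F_j$. Then it hits $\mathcal F^*$, because every member of $\mathcal F^*$ contains a member of $\mathcal F_j$.

Suppose instead that $S$ hits none of the families. For each $j$ choose $F_j\in\mathcal F_j$ disjoint from $S$. Then $F_1\cup\dots\cup F_r$ is a member of $\mathcal F^*$ disjoint from $S$.

Thus $S$ hits $\mathcal F^*$ if and only if it hits some $\mathcal F_j$. The claim follows because all budgets are equal. ∎

**Remark 3.5.** Equal budgets are needed. Let $U=\{1,2\}$, $\mathcal F_1=\{\{1\},\{2\}\}$ and $\mathcal F_2=\{\emptyset\}$, so that $\mathcal F^*=\mathcal F_1$. With budgets $1$ and $2$ respectively, both instances are no-instances, yet $\mathcal F^*$ can be hit within the larger budget. With the budgets interchanged, the first is a yes-instance, yet $\mathcal F^*$ cannot be hit within the smaller budget.

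There are only polynomially many types, so a long list contains many instances that can be merged. The next proposition combines steps 2 and 3.

**Proposition 3.6.** *Let $P\ge N\ge2$, $1\le\ell\le N$, $D\ge0$ and $t\ge1$ be integers. Let $\mathcal L$ be a list of at most $2tN^2$ instances, each of size at most $P$ and parameter at most $\ell+D$. In time $P^{O(t2^D)}$ one can compute a list $\mathcal L'$ such that:*

1. *$\mathcal L'$ is positive if and only if $\mathcal L$ is positive.*
2. *Every instance in $\mathcal L'$ has parameter at most $\ell-1$.*
3. *$\mathcal L'$ has at most $2N^2$ instances.*

*Proof.* Put $R=2^{D+2}t$. Apply Lemma 3.2 with $q=D+1$ to every member of $\mathcal L$. This gives at most
$$2^{D+1}\cdot 2tN^2=RN^2$$
normalized instances. Each has at most $P$ sets and parameter at most $\ell-1$. Their types $(n,k)$ satisfy $0\le k\le n\le N-1$, so at most $N^2$ types occur.

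Split the instances of each type into groups of exactly $R$ instances and at most one smaller nonempty group. Let $\mathcal L'$ consist of the products of all groups.

Property 1 follows from Lemmas 3.2 and 3.4. Property 2 holds because a product has the same type as its factors, and hence the same parameter. There are at most $RN^2/R=N^2$ full groups and at most $N^2$ smaller ones, which gives property 3.

Each product is computed by forming at most $P^R$ unions of at most $R$ sets. The total time is therefore $P^{O(R)}$. ∎

We can now run the rounds.

**Theorem 3.7.** *If Hitting Set has a polynomial kernelization with slack $\Delta$, then an instance $I$ with $\kappa=\kappa(I)$ can be decided in time*
$$|I|^{O(1)}+\kappa^{O(2^{\Delta(\kappa)})}.$$

*Proof.* Let $K$ be the kernelization and $p$ its size bound. Normalize $I$ and let $N$ be the resulting parameter. If $N\le1$, there is at most one element and we decide $I$ directly. Otherwise put $D=\Delta(N)$ and $P=\max\{N,p(N)\}$.

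We compute lists $\mathcal L_N,\dots,\mathcal L_0$ with the following invariant: $\mathcal L_\ell$ has at most $2N^2$ instances, each of parameter at most $\ell$, and it is positive if and only if $I$ is a yes-instance. The list $\mathcal L_N=(I)$ satisfies it.

Given $\mathcal L_\ell$ with $\ell\ge1$, apply $K$ to each member. Since $\ell\le N$ and both $p$ and $\Delta$ are nondecreasing, the outputs have size at most $P$ and parameter at most $\ell+D$. Proposition 3.6 with $t=1$ turns them into a list $\mathcal L_{\ell-1}$ that satisfies the invariant.

Every instance in $\mathcal L_0$ has an empty universe. Such an instance is a yes-instance exactly when its family is empty. Inspecting $\mathcal L_0$ thus decides $I$.

The first call of $K$ takes time $|I|^{O(1)}$. There are at most $2N^3$ further calls. Each is made on an instance produced by Proposition 3.6, which has size $P^{O(2^D)}$. This bound does not compound over the rounds, because $K$ brings all sizes back to at most $P$ before the next merge. The proposition itself is applied $N$ times. All work after the first call therefore takes time $N^{O(2^D)}$. ∎

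With one-sided error, this algorithm may lose its only yes-instance with constant probability in every round. To prevent this we keep many lists and rebuild each of them from several others.

**Theorem 3.8.** *If Hitting Set has a polynomial kernelization with constant slack and one-sided error, then Hitting Set is in RP.*

*Proof.* We first describe the algorithm and bound its running time, and then analyze its error.

(I.) Let $K$ have slack $D$, size bound $p$ and success probability $\delta$. Normalize the input $I$ and define $N$ and $P$ as before; again we may assume $N\ge2$. Put $t=\lceil4/\delta\rceil$, and let $w$ be the least power of two with $w\ge8N$.

For each level $\ell=N,\dots,0$ we compute $w$ lists, each with at most $2N^2$ instances of parameter at most $\ell$. At level $N$ all lists equal $(I)$. Each list at level $\ell-1$ is obtained as follows, using fresh random bits:

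1. Draw $t$ of the lists at level $\ell$, uniformly and independently.
2. For each draw, run $K$ on every member of the drawn list. A list that is drawn twice is kernelized twice, independently.
3. Apply Proposition 3.6 to the at most $2tN^2$ outputs.

We accept if some list at level $0$ is positive. Since $t$ and $D$ are constants and $w<16N$, the running time is polynomial, by the same accounting as in Theorem 3.7.

(II.) If $I$ is a no-instance, then no step ever produces a yes-instance, and we reject.

Let $I$ be a yes-instance. Call a level *good* if at least $w/2$ of its lists are positive. Level $N$ is good. Fix the lists of a good level $\ell\ge1$. A single draw selects a positive list with probability at least $1/2$. A fixed yes-instance of that list is then mapped to a yes-instance with probability at least $\delta$. Hence each list at level $\ell-1$ is positive with probability at least
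$$1-(1-\delta/2)^t\ge1-e^{-2}>3/4.$$

Given level $\ell$, these $w$ events are independent. The number $Z$ of positive lists at level $\ell-1$ thus has mean at least $3w/4$ and variance at most $w/4$. Chebyshev's inequality gives
$$\Pr[Z<w/2]\le\frac{w/4}{(w/4)^2}=\frac4w\le\frac1{2N}.$$
By a union bound over the $N$ rounds, all levels are good with probability at least $1/2$. In that case we accept. ∎

**Corollary 3.9.**

(a) *Hitting Set has a polynomial kernelization with constant slack if and only if it has a strict one, if and only if P = NP.*

(b) *It has a polynomial kernelization with constant slack and one-sided error if and only if NP = RP.*

(c) *If it has a polynomial kernelization with slack $O(\log\log\kappa)$, then NP ⊆ QP.*

*Proof.* Each collapse follows from Theorem 3.7 or Theorem 3.8, together with NP-completeness. For the converses in (a) and (b), run a P or RP algorithm for Hitting Set. Output $(\emptyset,\emptyset,0)$ if it accepts and $(\emptyset,\{\emptyset\},0)$ otherwise. Both instances have parameter $0$. ∎

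**Remark 3.10.** Part (a) excludes any analogue of the sunflower rule with a polynomial threshold. Suppose that, for some polynomial $p$, a polynomial-time rule turns every instance with more than $p(n)$ sets into an equivalent instance with fewer sets and no more elements. Applying the rule exhaustively, and normalizing throughout, is a strict polynomial kernelization for $\kappa=n$. Such a rule therefore implies P = NP.

## 4. Lower bound for Set Cover

In this section all instances are instances of Set Cover. Here a single instance can take the place of the list. We remove $g-2$ elements at the cost of raising the number of sets to roughly its $g$-th power.

Each new set represents a group of at most $g$ old sets. Any $g$ elements can be covered by one group of a solution, so they can be replaced by one new element $a$. A second new element $b$ forces one group to be small. This keeps the budget exact when $g$ does not divide $k$.

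**Definition 4.1.** Let $g\ge3$, and let $I=(U,\mathcal F,k)$ be a normalized instance with $k\ge g$. Write $k=qg+r$ with $q\ge1$ and $0\le r<g$. Let $B$ consist of the last $g$ elements of $U$; these exist because $n\ge k\ge g$. Take new elements $a,b$ and put $U'=(U\setminus B)\cup\{a,b\}$.

For every subfamily $\mathcal G\subseteq\mathcal F$ with $|\mathcal G|\le g$, including the empty one, let $T(\mathcal G)\subseteq U'$ consist of

- all elements of $\bigl(\bigcup\mathcal G\bigr)\setminus B$,
- the element $a$, if $B\subseteq\bigcup\mathcal G$, and
- the element $b$, if $|\mathcal G|\le r$.

We define $\Gamma_g(I)=(U',\mathcal F',q+1)$, where $\mathcal F'$ is the family of all these sets $T(\mathcal G)$.

**Remark 4.2.** The family $\mathcal F'$ has at most $(m+1)^g$ members, and $\Gamma_g(I)$ is computable in time $|I|^{O(g)}$. We have $|U'|=n-g+2$ and $q+1\le k$. Hence
$$\kappa(\Gamma_g(I))\le\kappa(I)-(g-2).$$

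**Lemma 4.3.** *The instances $I$ and $\Gamma_g(I)$ are equivalent.*

*Proof.* Let $\mathcal C\subseteq\mathcal F$ be a cover of $U$ with $|\mathcal C|\le k$. For each element of $B$ choose a member of $\mathcal C$ that contains it. Extend this selection to a subfamily $\mathcal G_1\subseteq\mathcal C$ with exactly $\min\{g,|\mathcal C|\}$ members.

At most $k-g=(q-1)g+r$ members of $\mathcal C$ remain. Distribute them over subfamilies $\mathcal G_2,\dots,\mathcal G_q$ with at most $g$ members each and a subfamily $\mathcal G_{q+1}$ with at most $r$ members. Some of these subfamilies may be empty.

The sets $T(\mathcal G_1),\dots,T(\mathcal G_{q+1})$ cover $U\setminus B$. Moreover $a\in T(\mathcal G_1)$ and $b\in T(\mathcal G_{q+1})$. Thus $\Gamma_g(I)$ is a yes-instance.

Conversely, let $T(\mathcal G_1),\dots,T(\mathcal G_j)$ cover $U'$, where $j\le q+1$. Put $\mathcal C=\mathcal G_1\cup\dots\cup\mathcal G_j$. This family covers $U\setminus B$. Since $a$ is covered, one of the $\mathcal G_i$ covers $B$, so $\mathcal C$ covers $U$. Since $b$ is covered, one of the $\mathcal G_i$ has at most $r$ members. Therefore
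$$|\mathcal C|\le(j-1)g+r\le qg+r=k,$$
and $I$ is a yes-instance. ∎

Instances with budget below $g$ can be solved by exhaustive search, so the case $g=3$ gives a diminisher. We alternate the construction with the kernelization as in [2, 6], choosing $g$ large enough to outweigh the slack.

**Theorem 4.4.** *If Set Cover has a polynomial kernelization with slack $\Delta$, then an instance $I$ with $\kappa=\kappa(I)$ can be decided in time*
$$|I|^{O(1)}+\kappa^{O(\Delta(\kappa)+1)}.$$

*Proof.* Let $K$ be the kernelization and $p$ its size bound. Normalize $I$ and let $N$ be the resulting parameter. If $N\le1$, we decide $I$ directly. Otherwise put $D=\Delta(N)$, $g=D+3$ and $I_0=I$.

Given $I_j$, let $J$ be the normalization of $K(I_j)$. If the budget of $J$ is less than $g$, decide $J$ by trying all subfamilies within that budget, and stop. Otherwise continue with $I_{j+1}=\Gamma_g(J)$. All these instances are equivalent to $I$ by Lemma 4.3, so the answer is correct.

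If $\kappa(I_j)\le N$, then Remark 4.2 gives
$$\kappa(I_{j+1})\le\kappa(I_j)+D-(g-2)=\kappa(I_j)-1.$$
By induction, $\kappa(I_j)\le N-j$ whenever $I_j$ is defined. The algorithm therefore stops after at most $N+1$ calls of $K$, and every output of $K$ has size at most $p(N)$.

The first call takes time $|I|^{O(1)}$. Each application of $\Gamma_g$, each later call of $K$, and the final search take time $N^{O(g)}$. ∎

**Corollary 4.5.** *Set Cover has a polynomial kernelization with constant slack if and only if it has a strict one, if and only if P = NP. If it has a polynomial kernelization with slack $(\log\kappa)^{O(1)}$, then NP ⊆ QP.*

*Proof.* The collapses follow from Theorem 4.4 and NP-completeness. If P = NP, decide the input, and output $(\emptyset,\emptyset,0)$ for a yes-instance and $(\{1\},\emptyset,0)$ for a no-instance. Every no-instance has at least one element, so this kernelization is strict. ∎

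## 5. Conclusion

For Hitting Set and Set Cover parameterized by the number of elements, strict polynomial kernelizations exist exactly when P = NP. The proof for Hitting Set shows that a diminisher is not needed for such a result. It is enough to branch and to merge within polynomially many types, and this also tolerates one-sided error.

We do not know whether Hitting Set has a diminisher, whether slack $O(\log n)$ already implies P = NP, or whether two-sided error can be handled. Two other cases raised in [6] also remain open. Instances of $k$-Path can be merged by disjoint union, but we know no branching step that decreases $k$. For Connected Vertex Cover we know no way to merge instances without increasing the parameter.
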